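\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\DD{{\bf D}({\cal A})}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\def\proof{\noindent{\bf Proof\quad}}
\def\qed{\ $\square$\bigskip}

\begin{document}

\begin{center}
{\large\bf REPRESENTATIONS AND YANG--BAXTER SOLUTIONS\\
OF THE QUANTUM DOUBLE OF THE NONSTANDARD\\
BOREL SUBALGEBRA OF $sl(2,C)$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We describe all finite-dimensional representations of the quantum double of the nonstandard Borel subalgebra of $sl(2)$, and classify the resulting solutions of the Yang--Baxter equation up to a change of basis. Every solution other than the identity determines its representation. The representations with $n$ consecutive weights are given explicitly by matrix factorizations of $x(x-y)\cdots(x-ny)$. We determine exactly when the classification is finite, tame or wild.
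\end{abstract}

\section{Introduction}

Every finite-dimensional representation $V$ of a quantum double \cite{Dr} carries a solution $R_V$ of the Yang--Baxter equation
\begin{equation}\label{ybe}
R_{12}R_{13}R_{23}=R_{23}R_{13}R_{12}.
\end{equation}
Burd\'{\i}k and Hellinger \cite{BH} computed the double $\DD$ of Ogievetsky's nonstandard deformation \cite{Og} of the Borel subalgebra of $sl(2)$. They found representations of dimensions two and three, and left open the problem of finding all representations. Vladimirov \cite{Vl} then gave the universal $R$-matrix in closed form.

In this letter we solve the finite-dimensional problem and decide when two representations give the same solution. Two solutions are called {\em equivalent} if they are conjugate by an operator $g\otimes g$. The results are as follows.
\begin{itemize}
\item A solution $R_V\ne1$ determines $V$ up to isomorphism (Theorem \ref{A}).
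\item Every representation is obtained from a matrix factorization of
$$x(x-y)(x-2y)\cdots(x-ny)$$
and a nilpotent endomorphism, which gives the non-diagonalizable part of the Cartan generator $\tau$ (Theorem \ref{B}).
\item Suppose that $\tau$ has at most $n$ consecutive eigenvalues and Jordan blocks of size at most $m$. The classification is finite for $n=1$ and for $(n,m)=(2,1)$, tame for $(n,m)=(3,1)$, and wild in all other cases (Theorem \ref{C}).
\end{itemize}
In particular, for $N$ divisible by $10$ this one Hopf algebra gives families of $N^2\times N^2$ solutions with more than $N^2/50$ essential parameters. Earlier work is compared with these results in the last section.

\section{The quantum double $\DD$}

Fix a complex number $\gamma\neq0$ and put $\Lambda=(1-\gamma\pi)^{-1}$. By a {\em representation} we mean a finite-dimensional complex vector space with operators $\tau,\pi,T,P$ that satisfy the relations of \cite{BH}:
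\begin{gather*}
[\tau,\pi]=-2\pi,\qquad [T,P]=-\tfrac{\gamma}{2}(e^{2T}-1),\qquad [P,\tau]=-\gamma\tau-2P,\\
[P,\pi]=\Lambda^{-1}(e^{2T}-1),\qquad [T,\tau]=\Lambda-1,\qquad [T,\pi]=0 .
\end{gather*}
The first relation makes $\pi$ nilpotent, so $\Lambda$ and $\log\Lambda$ are polynomials in $\pi$. We change to the generators
$$H=\tau/2,\qquad k=\log\Lambda,\qquad t=2T,\qquad p=P/\gamma .$$
Throughout we use the rule $[a,\phi(b)]=\phi'(b)[a,b]$, valid when $[a,b]$ commutes with $b$. The relations then say that $k$ is nilpotent and
\begin{equation}\label{rel}
\begin{gathered}
{}[H,k]=[H,t]=1-e^k,\qquad [p,k]=[p,t]=e^t-1,\\
[p,H]=-H-p,\qquad [k,t]=0 .
\end{gathered}
\end{equation}
The elements $k$ and $t$ are primitive, and
$$\Delta H=H\otimes1+e^k\otimes H,\qquad \Delta p=p\otimes1+e^t\otimes p .$$

Let $L$ be the oscillator Lie algebra, with $Z$ central and
$$[H,X]=X,\qquad [H,Y]=-Y,\qquad [X,Y]=Z .$$

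\begin{prop}\label{osc}
The formulas
\begin{equation}\label{xyz}
X=H+p,\qquad Y=1-e^{-k},\qquad Z=e^{t-k}-1
\end{equation}
identify the representations in which $T$ is nilpotent with the finite-dimensional $L$-modules. Every representation is a direct sum of such representations, with $t$ shifted on each summand by a constant $\omega$ satisfying $e^\omega=1$.
\end{prop}

\proof
By (\ref{rel}) the element $t-k$ is central, $[H,X]=X$ and $[H,Y]=-Y$. Also $[X,Y]=e^{-k}(e^t-e^k)=Z$.

In any finite-dimensional $L$-module $Y$ is nilpotent. So is $Z$, because ${\rm tr}\,Z^j={\rm tr}\,[X,YZ^{j-1}]=0$ for $j\geq 1$. Hence $t-k-\log(1+Z)$ is a central operator whose exponential is $1$. It is diagonalizable, and it vanishes exactly when $t$ is nilpotent.

Conversely, on an $L$-module put
\begin{equation}\label{inv}
k=-\log(1-Y),\qquad t=k+\log(1+Z),\qquad p=X-H .
\end{equation}
Then $t-k$ is central, $[H,k]=-Y/(1-Y)=1-e^k$ and $[p,k]=(Z+Y)/(1-Y)=e^t-1$. Finally $[p,H]=-X$. These are the relations (\ref{rel}).
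\qed

{\em From now on $T$ is assumed nilpotent}, as it is in the examples of \cite{BH}. Replacing $Y,Z$ by $\gamma Y,\gamma Z$ in (\ref{inv}) makes $\tau,\pi,T,P$ polynomial in $\gamma$. So all our representations also define representations over $\C[[\gamma]]$.

\section{The universal $R$-matrix}

We use the universal $R$-matrix in the form
\begin{equation}\label{R}
{\cal R}=e^{H\otimes t}\,e^{k\otimes p}
=\sum_{i,j\ge0}\frac{\tau^i\pi^j\otimes T^i\,P(P+\gamma)\cdots(P+(j-1)\gamma)}{i!\,j!}.
\end{equation}
The polynomials in $P$ printed in \cite{BH} agree with these for $j\le2$, which covers the examples there. They differ for $j=3$, so we verify the properties that we need. Subscripts denote tensor factors.

\begin{prop}\label{qt}
We have ${\cal R}\Delta(a)=\Delta^{op}(a){\cal R}$ for $a=H,k,t$, and $(\Delta\otimes{\rm id}){\cal R}={\cal R}_{13}{\cal R}_{23}$. Consequently the image $R_V$ of $\cal R$ in ${\rm End}(V\otimes V)$ solves (\ref{ybe}).
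\end{prop}

\proof
Put $F=e^{k_1p_2}$ and $G=e^{H_1t_2}$. From (\ref{rel}),
\begin{gather*}
FH_1F^{-1}=H_1+(e^{k_1}-1)p_2,\qquad FH_2F^{-1}=e^{-k_1}(H_2+p_2)-p_2,\\
GH_2G^{-1}=H_2+H_1(e^{k_2}-1).
\end{gather*}
So $F$ conjugates $\Delta H$ to $H_1+H_2$, and $G$ conjugates this to $\Delta^{op}H$.

Let $u=1-e^{-k_1}$ and $v=1-e^{-t_2}$, so that $[H_1,u]=-u$ and $[p_2,v]=v$. Conjugation by $F$ fixes $u$ and sends $v$ to $v/(1-u)$. Conjugation by $G$ fixes $v$ and sends $u$ to $(1-v)u$. Therefore ${\cal R}=GF$ commutes with $(1-u)(1-v)$, and hence with $k_1+t_2$. Since $t-k$ is central, it commutes with $\Delta k$ and $\Delta t$.

Next put $\phi(k,s)=s-\log\big(1-(e^k-1)(e^s-1)\big)$. Then
$$\partial_k\phi=e^\phi-1,\quad \phi(0,s)=s,\qquad
\partial_s\phi=\frac1{1-e^s(1-e^{-k})},\quad \phi(k,0)=0 .$$
The first pair of equations gives $e^{k_1p_3}t_3e^{-k_1p_3}=\phi(k_1,t_3)$. The second pair gives
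$$e^{s\Delta H}=e^{sH_1}e^{H_2\phi(k_1,s)},$$
as one sees by differentiating in $s$ and using $e^{sH_1}ue^{-sH_1}=e^{-s}u$. Thus
$$(\Delta\otimes{\rm id}){\cal R}=e^{H_1t_3}e^{H_2\phi(k_1,t_3)}e^{k_1p_3}e^{k_2p_3}={\cal R}_{13}{\cal R}_{23}.$$
The first factor of $\cal R$ involves only $H$ and $k$, so (\ref{ybe}) follows in the usual way.
\qed

We now show that the matrix $R_V$ loses no information. By (\ref{rel}), the conditions $Y=0$, $k=0$ and $t=0$ on a representation are equivalent.

\begin{lemma}\label{ind}
Suppose $k\ne0$ on $V$. Let $C_{jl}:U\to U'$ be linear maps, indexed by $0\le j\le J$ and $l\ge0$. If $\sum H^jk^l\otimes C_{jl}$ vanishes on $V^{\otimes r}\otimes U$ for every $r$, then all $C_{jl}$ are zero.
\end{lemma}

\proof
Taking matrix entries, we may assume that the $C_{jl}$ are scalars. Rewrite the sum as $\sum_l q_l(H)Y^l$, where $Y=1-e^{-k}$ and $\deg q_l\le J$. The operator $Y$ lowers generalized eigenvalues of $H$ by one, so each term vanishes separately.

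Choose $w\in V$ with $kw\ne0$ and $k^2w=0$. Then $k^rw^{\otimes r}=r!\,(kw)^{\otimes r}\neq0$. Hence $V^{\otimes r}$ contains a generalized eigenvector $\xi$ of $H$ with $Y^r\xi\ne0$. The operator $q_l(H)$ kills $Y^l\xi,\dots,Y^r\xi$, so $q_l$ has at least $r-l+1$ roots. Taking $r$ large gives $q_l=0$.
\qed

\begin{theorem}\label{A}
We have $R_V=1$ if and only if $Y=0$ on $V$. Suppose $Y\ne0$ on $V$, and let $g:V\to V'$ be a linear isomorphism with
$$(g\otimes g)R_V=R_{V'}(g\otimes g).$$
Then $ge^{\nu t}$ is an isomorphism of representations for some $\nu\in\C$.
\end{theorem}

\proof
If $Y=0$, then $k=t=0$ and $R_V=1$. Assume $Y\neq0$. Identify $V'$ with $V$ by $g$, and mark the operators of the second representation by primes.

{\em Step 1: a two-dimensional subquotient.} The operator $v=1-e^{-t}$ is nilpotent and nonzero, and $[p,v]=v$. Hence the nilpotent part $p_0$ of $p$ commutes with $v$. Choose a generalized eigenvector $w$ of $p$, with eigenvalue $c$, such that $vw\ne0$. Replacing $w$ by some $p_0^jw$, we may assume $vp_0w=0$. The subspaces
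$$U_0={\rm span}\{p_0^jw,\ v^iw:\ j\ge1,\ i\ge2\},\quad U_1=U_0+\C vw,\quad U_2=U_1+\C w$$
are invariant under $p$ and $t$. The classes $n_0,n_1$ of $w,vw$ form a basis of $U_2/U_0$, and
$$pn_0=cn_0,\qquad pn_1=(c+1)n_1,\qquad tn_0=n_1,\qquad tn_1=0 .$$
On $V\otimes U_2/U_0$ the operator $R_V$ therefore induces the matrix
\begin{equation}\label{m1}
\begin{pmatrix} e^{ck}&0\\ He^{ck}&e^{(c+1)k}\end{pmatrix}.
\end{equation}
Its diagonal entries differ, so $R_V\ne1$. It follows that $k'\neq0$ as well.

{\em Step 2: comparison of $H$ and $k$.} By Proposition \ref{qt}, $\cal R$ acts on $V^{\otimes r}\otimes V$ as $R_{1,r+1}\cdots R_{r,r+1}$. This operator is the same for both representations, and it preserves $V^{\otimes r}\otimes U_i$. Apply Lemma \ref{ind} to the primed representation and to the maps $U_i\to V/U_i$ induced by $t'^jp'^l/(j!\,l!)$. It shows that each $U_i$ is invariant under $t'$ and $p'$. So on $U_2/U_0$ we have
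$$p'n_0=c'n_0+\nu n_1,\qquad p'n_1=c''n_1,\qquad t'n_0=\mu n_1,\qquad t'n_1=0$$
for some scalars $c',c'',\mu,\nu$. The matrix (\ref{m1}) must then equal
$$\begin{pmatrix} e^{c'k'}&0\\ \mu H'e^{c'k'}+\nu\psi(k')&e^{c''k'}\end{pmatrix},
\qquad \psi(s)=\int_0^se^{c'\sigma+c''(s-\sigma)}d\sigma .$$
The diagonal entries give $k=(c''-c')k'$. If $\mu=0$, then $H$ is a function of $k'$ and commutes with $k$, contrary to (\ref{rel}). So $\mu\neq0$, and the relation $[p',t']=e^{t'}-1$ forces $c''=c'+1$. Hence
$$k=k',\qquad H=\mu H'+\nu(e^k-1).$$
Taking the commutator with $k$ gives $\mu=1$.

{\em Step 3: comparison of $t$ and $p$.} Conjugation by $e^{\nu t'}$ fixes $k'$ and $t'$, and sends $H'$ to $H'+\nu(e^k-1)=H$. It does not change $R_{V'}$, which commutes with $\Delta t'$. After this conjugation we have $H'=H$ and $k'=k$, on $V$ and hence on every $V^{\otimes r}$. Now Lemma \ref{ind}, applied to the difference of the two expansions of $R_{1,r+1}\cdots R_{r,r+1}$, gives $t'=t$ and $p'=p$. Thus the two original representations are conjugate by $e^{\pm\nu t}$.
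\qed

\begin{cor}\label{invol}
The solution $R=R_V$ satisfies $R_{21}R=1$ if and only if $X=0$ or $Y=0$ on $V$.
\end{cor}

\proof
The substitution $(H,k,t,p)\mapsto(-p,t,k,-H)$ preserves (\ref{rel}) and turns $R$ into $R_{21}^{-1}$. If $X=0$, then $p=-H$ and $t=k$, so it changes nothing. If $Y=0$, then $R=1$.

Conversely, let $R_{21}^{-1}=R$ and $Y\ne0$. Theorem \ref{A} with $g=1$ gives $-p=H+\nu(e^k-1)$ for some $\nu$, that is, $X=-\nu(e^k-1)$. The left side raises the eigenvalues of $H$ and the right side lowers them. So $X=0$.
\qed

\section{Representations of $\DD$}

Let $\eta$ be the nilpotent part of $H$. It commutes with $X$ and $Y$. The operators $X$ and $Y$ shift generalized eigenvalues of $H$ by $\pm1$. So in an indecomposable representation these eigenvalues form a string $c+1,\dots,c+n$. Fix $c$ and $n$, and write $V_j$ for the generalized eigenspace of $c+j$.

Let $\Gamma_n$ be the path algebra of the quiver
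$$1\rightleftarrows2\rightleftarrows\cdots\rightleftarrows n$$
modulo the relations saying that $Z=XY-YX$ is central. Here $X$ is the sum of the arrows pointing right and $Y$ the sum of those pointing left. The representations with eigenvalues in the given string and with $\eta^m=0$ are exactly the modules over
$$\Gamma_{n,m}=\Gamma_n\otimes\C[\eta]/(\eta^m).$$

Put $S=\C[[x,y]]$ and
$$\ell_j=x-jy,\qquad f_j=\ell_0\cdots\ell_{j-1},\qquad g_j=\ell_j\cdots\ell_n,\qquad {\cal O}=S/(\ell_0\cdots\ell_n).$$
A {\em matrix factorization} is a pair of square matrices $A,B$ over $S$ with $AB=BA=\ell_0\cdots\ell_n\cdot 1$. The cokernels $M={\rm coker}\,A$ are exactly the maximal Cohen--Macaulay $\cal O$-modules \cite{Ei}. For such a module define
\begin{equation}\label{VM}
V(M)=\bigoplus_{j=1}^nV_j,\qquad V_j=\ker(f_j:M\to M)\,/\,g_jM .
\end{equation}
Let $X:V_j\to V_{j+1}$ be induced by the identity of $M$. Let $Y:V_{j+1}\to V_j$ be induced by multiplication by $\ell_j$. The same formula gives $V_0=V_{n+1}=0$, and on $V_j$ we have
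\begin{equation}\label{gwa}
YX=\ell_j,\qquad XY=\ell_{j-1}.
\end{equation}
Hence $Z$ acts as $y$, and $V(M)$ is a $\Gamma_n$-module. It is finite-dimensional because $V_j$ is a finitely generated module over $S/(f_j,g_j)$.

Let ${\cal C}_n$ be the category of maximal Cohen--Macaulay $\cal O$-modules, modulo the maps that factor through direct sums of the modules $S/(g_j)$, $0\le j\le n$.

\begin{theorem}\label{B}
The functor $M\mapsto V(M)$ is an equivalence from ${\cal C}_n$ to the category of representations in which $H$ is diagonalizable with eigenvalues among $c+1,\dots,c+n$. If $H$ is not required to be diagonalizable, the representations correspond in the same way to pairs $(M,\eta)$, where $\eta$ is a nilpotent endomorphism of $M$ in ${\cal C}_n$.
\end{theorem}

\proof
We first bound the dimension of $\Gamma_n$. Write $1_j$ for the idempotent at the vertex $j$, and define
$$y=Z,\qquad x=\sum_j(YX+jZ)1_j .$$
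Then (\ref{gwa}) holds in $\Gamma_n$. The element $x$ is central, since
$$xX1_j=(XY+jZ)X1_j=Xx1_j,\qquad Yx1_{j+1}=Y(XY+jZ)1_{j+1}=xY1_{j+1}.$$
By (\ref{gwa}), every path from $j$ to $i$ is a polynomial in $x,y$ times the shortest such path. Moreover
$$f_j1_j=X^jY^j1_j=0,\qquad g_j1_j=Y^{n+1-j}X^{n+1-j}1_j=0 .$$
So with $a=\min(i,j)$ and $b=\max(i,j)$, B\'ezout's theorem gives
\begin{equation}\label{bound}
\dim1_i\Gamma_n1_j\le\dim \C[x,y]/(f_a,g_b)=a(n+1-b).
\end{equation}

Now put $Q_j=S/(f_j)$ and $Q=Q_1\oplus\dots\oplus Q_n$. A map $Q_j\to M$ is an element of $\ker f_j$. It factors through a free $\cal O$-module exactly when this element lies in $g_jM$. So $V(M)$ is the space $\underline{\rm Hom}(Q,M)$ of maps in the stable category. The operators $X$ and $Y$ are composition with the projections $Q_{j+1}\to Q_j$ and with the maps $\ell_j:Q_j\to Q_{j+1}$. This defines a homomorphism
$$\Gamma_n\to\underline{\rm End}(Q)^{op}.$$

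We claim that it is an isomorphism. For $i\ge j$ we have $V_i(Q_j)=S/(f_j,g_i)$, generated over $S$ by $X^{i-j}\,{\rm id}$. For $i\le j$ the kernel of $f_i$ on $Q_j$ is generated by $f_j/f_i=Y^{j-i}\,{\rm id}$. Since $g_i=(f_j/f_i)g_j$, we get $V_i(Q_j)\cong S/(f_i,g_j)$. Thus the homomorphism is onto, and by (\ref{bound}) it is bijective.

We now use two results from \cite{BIKR}. First, for pairwise non-proportional linear forms $\ell_j$, the module $Q$ is a cluster tilting object of the stable category of maximal Cohen--Macaulay $\cal O$-modules (Theorem 4.1 there). Second, for such an object, $\underline{\rm Hom}(Q,-)$ induces an equivalence from the stable category modulo the summands of the syzygy $\Omega Q$ onto the finite-dimensional modules over $\underline{\rm End}(Q)^{op}$ (Lemma 2.2(a) there).

Here $\Omega Q_j=f_j{\cal O}\cong S/(g_j)$ and ${\cal O}=S/(g_0)$, so this quotient is ${\cal C}_n$. This proves the first statement. The second follows because a $\Gamma_{n,m}$-module is a $\Gamma_n$-module with an endomorphism satisfying $\eta^m=0$.
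\qed

\begin{cor}\label{bij}
Consider the solutions $R_V\ne1$ with $V$ indecomposable and $H$ diagonalizable with eigenvalues among $c+1,\dots,c+n$. The map $M\mapsto R_{V(M)}$ gives a bijection from the isomorphism classes of indecomposable maximal Cohen--Macaulay $\cal O$-modules, with exactly $(n+1)(n+2)/2$ classes omitted, to the equivalence classes of these solutions.
\end{cor}

\proof
Theorem \ref{B} omits the $n+1$ modules $S/(g_j)$. Theorem \ref{A} omits the indecomposable representations with $Y=0$. These are the $n(n+1)/2$ indecomposable representations of the linearly oriented quiver $A_n$.
\qed

We next determine how far the classification can be made into a list. The words finite, tame and wild have their usual meaning \cite{Dz}.

\begin{theorem}\label{C}
The algebra $\Gamma_{n,m}$ has finite representation type if $n=1$ or $(n,m)=(2,1)$. It is tame and of infinite type if $(n,m)=(3,1)$. It is wild in all other cases.
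\end{theorem}

\proof
The algebra $\Gamma_{1,m}$ is $\C[\eta]/(\eta^m)$. The relations of $\Gamma_2$ are $XYX=YXY=0$, so it is a Nakayama algebra with six indecomposable modules.

For $n=3$ the ring $\cal O$ is the singularity $T_{4,4}$ of four lines. The algebra $\underline{\rm End}(Q)$ of this singularity is computed in Section 7 of \cite{BIKR}. It is one of the tame algebras of infinite type in \cite{BS}.

If $n'\le n$ and $m'\le m$, then $\Gamma_{n',m'}$ is a quotient of $\Gamma_{n,m}$. It therefore remains to show that $\Gamma_{4,1}$ and $\Gamma_{2,2}$ are wild. We use three facts. An algebra is either tame or wild \cite{Dz}. It is wild if a Galois covering of it contains a wild finite convex subcategory \cite[Proposition 2]{DS}. The Tits form of a tame algebra is non-negative on non-negative vectors \cite{dP}.

The grading by path length gives a covering of $\Gamma_4$ with vertices $(j,d)$, where $j+d$ is odd, and arrows $(j,d)\to(j\pm1,d+1)$. All relations have length three. So the vertices with $d=0,1,2$ span a convex subcategory without relations. Take the dimension vector
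\begin{equation}\label{dv}
\begin{array}{c|cccccc}
\mbox{vertex}&(1,0)&(3,0)&(2,1)&(4,1)&(1,2)&(3,2)\\ \hline
\mbox{dimension}&1&2&2&2&1&2
\end{array}
\end{equation}
The Tits form has the value $18-20<0$ on it. Hence $\Gamma_4$ is wild.

The algebra $\Gamma_{2,2}$ is covered by the grid $\Z^2$. The horizontal arrows $\xi$ are alternately $X$ and $Y$, and the vertical arrows are $\eta$. The relations are $\xi\eta=\eta\xi$ and $\xi^3=\eta^2=0$. Consider the following ten vertices, marked with dimensions:
$$\begin{array}{ccccccccccc}
3&\to&6&&&&&&&&\\
&&\uparrow&&&&&&&&\\
&&9&\to&12&\to&8&&&&\\
&&&&\uparrow&&\uparrow&&&&\\
&&&&8&\to&12&\to&9&&\\
&&&&&&&&\uparrow&&\\
&&&&&&&&6&\to&3
\end{array}$$
They span a convex subcategory whose only relation is the commutativity of the square. The Tits form has the value $668-744+64<0$. Hence $\Gamma_{2,2}$ is wild.
\qed

\begin{cor}
For $N=10s$ there is a family of $N^2\times N^2$ solutions $R_V$ whose equivalence classes depend on at least $N^2/50+1$ parameters.
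\end{cor}

\proof
Multiply the vector (\ref{dv}) by $s$. The representations of the quiver with this dimension vector form a space of dimension $20s^2$. The orbits of the base change group have dimension at most $18s^2-1$.

A generic representation has $Y\ne0$ and is generated in degree $d=0$. It is therefore recovered from the underlying $\Gamma_4$-module as the graded module of the radical filtration. By Theorem \ref{A}, distinct generic orbits give inequivalent solutions.
\qed

\section{Explicit solutions}

For any representation, $R_V$ is the finite sum obtained by inserting (\ref{inv}) into (\ref{R}). When $Y^2=YZ=Z^2=0$ it reduces to
\begin{equation}\label{simple}
R_V=\big(1+H\otimes(Y+Z)\big)\big(1+Y\otimes(X-H)\big).
\end{equation}

{\em Two weights.} For $n=2$ and fixed $c$, Corollary \ref{bij} gives exactly three solutions. One has $\dim V=2$ and $X=0$, and is the $4\times4$ solution of \cite{BH}. The other two are $9\times9$ matrices. In terms of matrix units $E_{ij}$ they are given by (\ref{simple}) with
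\begin{align*}
X&=E_{21},& Y&=E_{32},& Z&=-E_{31},& H&=c+1+E_{22},\\
X&=E_{32},& Y&=E_{21},& Z&=E_{31},& H&=c+2-E_{22}.
\end{align*}
The representations in \cite{BH} all have $Z=0$. So by Theorem \ref{A} these two solutions are not equivalent to the $9\times9$ solutions found there.

{\em Three weights.} For $a,\lambda,\mu\in\C$ put
\begin{gather*}
X=E_{21}+\lambda E_{43},\qquad Y=E_{31}+E_{42},\qquad Z=(\lambda-1)E_{41},\\
H=a+E_{22}-E_{33}+\mu E_{41}.
\end{gather*}
Then (\ref{simple}) is a $16\times16$ solution. The three parameters are recovered from ${\rm tr}\,H=4a$, $XY=\lambda\,YX$ and $\eta=\mu\,YX$, where $YX=E_{41}\neq0$. So different triples $(a,\lambda,\mu)$ give inequivalent solutions. By Corollary \ref{invol}, none of them satisfies $R_{21}R=1$.

The full list for $n=3$ and $m=1$ is the image under (\ref{VM}) of the known classification of Cohen--Macaulay modules over $T_{4,4}$ \cite{DG}. Many of the matrix factorizations are written out in \cite{DT}.

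{\em Any number of weights.} For a nonempty subset $I\subset\{0,\dots,n\}$ take $M=S/(\prod_{i\in I}\ell_i)$. Formula (\ref{VM}) gives
$$V_j\cong\C[x,y]\Big/\Big(\prod_{i\in I,\ i<j}\ell_i,\ \prod_{i\notin I,\ i\ge j}\ell_i\Big).$$
Between $V_j$ and $V_{j+1}$ the operators $(X,Y)$ are multiplication by $(\ell_j,1)$ if $j\in I$, and by $(1,\ell_j)$ otherwise. Omitting the sets $I=\{j,\dots,n\}$, we obtain $2^{n+1}-n-2$ pairwise non-isomorphic indecomposable representations.

\section{Conclusion and Remarks}

Proposition \ref{osc} and Theorem \ref{B} describe all finite-dimensional representations of $\DD$. For nilpotent $T$, Theorem \ref{A} turns this into a classification of the solutions $R_V$. Theorem \ref{C} shows that it cannot be reduced to a list outside the cases stated there. Infinite-dimensional representations are not treated.

Propositions \ref{osc} and \ref{qt} are preparatory. The Lie algebra $L$ is the classical limit found in \cite{BH}. A closed form of $\cal R$ is due to Vladimirov \cite{Vl}, and products of exponentials for deformed oscillator algebras appear in \cite{BHe}. The idea of recovering an algebra from products of $R$-matrices, used in Theorem \ref{A}, goes back to \cite{FRT}.

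The closest earlier classification is that of Savage \cite{Sa}. He treats the Euclidean algebra $L/\C Z$ with $H$ diagonalizable, by means of preprojective algebras, and our passage to a quiver follows his. The classification in that case is finite for up to four weights. Theorem \ref{C} shows that the central element lowers this bound to two. For $L$ itself, wildness without restrictions on the weights follows from \cite{Ma}, and families of indecomposable modules were constructed in \cite{CMS}.

The algebra $\Gamma_n$ is known in two other settings. It is a central extension of a preprojective algebra in the sense of Etingof and Rains \cite{ER}. As a stable endomorphism algebra it is studied in \cite{BIKR}, and it is a contraction algebra; on the representation type of these see \cite{Wa}. We claim no novelty for the case $m=1$ of Theorem \ref{C} as a statement about $\Gamma_n$ alone.

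To our knowledge, the new results are Theorem \ref{A}, the description (\ref{VM}) of the representations of the double, the cases $m\geq2$ of Theorem \ref{C}, and the resulting classification of solutions.

\begin{thebibliography}{99}
\bibitem{BHe} A. Ballesteros and F. J. Herranz, Lie bialgebra quantizations of the oscillator algebra and their universal $R$-matrices, J. Phys. A 29 (1996) 4307.
\bibitem{BS} J. Bia{\l}kowski and A. Skowro\'nski, On tame weakly symmetric algebras having only periodic modules, Arch. Math. 81 (2003) 142.
\bibitem{BIKR} I. Burban, O. Iyama, B. Keller and I. Reiten, Cluster tilting for one-dimensional hypersurface singularities, Adv. Math. 217 (2008) 2443; arXiv:0704.1249.
\bibitem{BH} \v{C}. Burd\'{\i}k and P. Hellinger, The quantum-double for a nonstandard deformation of a Borel subalgebra $sl(2,C)$, hep-th/9303035.
\bibitem{CMS} P. Casati, S. Minniti and V. Salari, Indecomposable representations of the Diamond Lie algebra, J. Math. Phys. 51 (2010) 033515.
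\bibitem{DS} P. Dowbor and A. Skowro\'nski, On Galois coverings of tame algebras, Arch. Math. 44 (1985) 522.
\bibitem{Dr} V. G. Drinfeld, Quantum groups, Proc. ICM (Berkeley, 1986) 798.
\bibitem{Dz} Yu. A. Drozd, Tame and wild matrix problems, Lecture Notes in Math. 832 (1980) 242.
\bibitem{DG} Yu. A. Drozd and G.-M. Greuel, Cohen--Macaulay module type, Compositio Math. 89 (1993) 315.
\bibitem{DT} Yu. A. Drozd and O. Tovpyha, On Cohen--Macaulay modules over the plane curve singularity of type $T_{44}$, arXiv:1610.05033.
\bibitem{Ei} D. Eisenbud, Homological algebra on a complete intersection, with an application to group representations, Trans. Amer. Math. Soc. 260 (1980) 35.
\bibitem{ER} P. Etingof and E. Rains, Central extensions of preprojective algebras, the quantum Heisenberg algebra, and 2-dimensional complex reflection groups, J. Algebra 299 (2006) 570.
\bibitem{FRT} L. D. Faddeev, N. Yu. Reshetikhin and L. A. Takhtajan, Quantization of Lie groups and Lie algebras, Leningrad Math. J. 1 (1990) 193.
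\bibitem{Ma} I. Makedonskyi, On wild Lie algebras, arXiv:1202.1401.
\bibitem{Og} O. Ogievetsky, Hopf structures on the Borel subalgebra of $sl(2)$, Suppl. Rend. Circ. Mat. Palermo (2) 37 (1994) 185.
\bibitem{dP} J. A. de la Pe\~na, On the dimension of the module-varieties of tame and wild algebras, Comm. Algebra 19 (1991) 1795.
\bibitem{Sa} A. Savage, Quivers and the Euclidean group, arXiv:0712.1597.
\bibitem{Vl} A. A. Vladimirov, A closed expression for the universal $\cal R$-matrix in a non-standard quantum double, hep-th/9305048.
\bibitem{Wa} Q. Wang, Representation type of contraction algebras, arXiv:2610.33673.
\end{thebibliography}

\end{document}
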